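\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Cluster mutation via dimensions of extension spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan, Marsh and Reiten proved that exchanging a summand of a tilting object in a
cluster category changes the quiver of its endomorphism algebra by matrix mutation.
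We give a short proof of this theorem, based on computing the dimension of an
extension space in two ways. It includes a direct proof that these quivers have
no cycles of length two.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{fz} are built by repeatedly applying
an operation on integer matrices, called mutation. The cluster categories of \cite{bmrrt}
have an operation of their own, in which one indecomposable summand of a tilting object is
exchanged for another. The main theorem of \cite{bmr} says that the two operations agree:
the quiver of the endomorphism algebra of a tilting object has no loops or 2-cycles, and
an exchange acts on it by mutation. Our aim is to give a simpler proof of this theorem.

The original proof localises the derived category in order to reduce to rank 3, and then
studies the relations of cluster-tilted algebras of that rank with the help of a theorem of
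Kerner. Later proofs use derived equivalences and bilinear forms, for preprojective algebras
in \cite{gls} and for algebraic 2-Calabi--Yau categories in \cite{p2}. See also \cite{hub}
for an approach within the module category, and \cite{gp} for a general treatment using
indices. The shortest proof we know of is that of Buan, Iyama, Reiten and Scott
\cite[Thm.~II.1.6]{birs}, which has been adapted to other settings in \cite{bmv,bt}.
It constructs two new triangles by two applications of the octahedral axiom, and checks that
they give (possibly non-minimal) approximations for the new tilting object. It takes the
absence of loops and 2-cycles as a hypothesis, so for cluster categories this must be
proved separately.

We obtain the mutation formula without constructing any new triangle or approximation, and
without the octahedral axiom. Let $T_j^{\ast}$ be the object which can replace the summand $T_j$
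of a tilting object $T$. For suitable objects $Z$, each of the two exchange triangles gives a formula
for $\dim \Ext^1(Z,T_j^{\ast})$, and subtracting gives a linear equation for the $j$th column of
the matrix of $T$. We write this equation down before and after an exchange, with $Z=T_i^{\ast}$
both times. The right hand sides are equal, and equating the left hand sides is the mutation
formula. To exclude 2-cycles, we show that one would produce an integer $d$ with $d \geq 1$ and
$1-d \geq 1$. Beyond the basic properties of derived and cluster categories, we quote only the
exchange theorem of \cite{bmrrt} and a classical result of Happel and Ringel \cite{hr}. Both are
also inputs to \cite{bmr}. No result of \cite{bmr} or \cite{birs} is used.

Some of the ingredients have close relatives in the literature. Our linear equation is in
substance one coordinate of Palu's formula for the difference between coindex and index
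\cite[Section~3.1]{p1}, and the effect of an exchange on indices was found by Dehy and
Keller \cite{dk}. Here we need only a special case, which follows at once from two long exact
sequences. Extensions with $T_i^{\ast}$ are used to detect arrows in \cite[Section~3]{bt}.
Degrees in the derived category are used to separate the middle terms of exchange triangles
in higher cluster categories in \cite[Section~6]{zz} and, together with \cite{hr}, in
\cite[Section~3]{bt}. The pair $d$, $1-d$ is familiar from the graded mutation of Amiot and
Oppermann \cite{ao}.

Section 1 fixes notation, lists the results we quote, and states the theorem. In Section 2 we
exclude loops and 2-cycles. Section 3 contains two short lemmas, from which the theorem is deduced
in Section 4. In Section 5 we record the consequence for cluster algebras.

\section{Preliminaries}

\subsection{Hereditary algebras}

Throughout, $K$ is an algebraically closed field, $D=\Hom_K(\ ,K)$, and $H$ is a finite dimensional
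hereditary $K$-algebra with $n$ simple modules. Let $\D$ be the bounded derived category of finite
dimensional $H$-modules. Its translation $\tau$ satisfies the AR-formula
$\Hom_{\D}(X,\tau Y) \simeq D\Hom_{\D}(Y,X[1])$. We put $F=\tau^{-1}[1]$.

Each indecomposable object $X$ of $\D$ has the form $N[p]$ for a module $N$, and we write
$\deg X = p$. For indecomposable $X$ and $Y$ we have $\deg X<\deg FX$, and $\deg X \leq \deg Y$
whenever $\Hom_{\D}(X,Y) \neq 0$. See \cite{hap} for these facts. We also need the following
\cite[Cor.~4.2]{hr}.

\begin{thm}\label{hr}
If $N$ is an $H$-module with $\Ext^1_H(N,N)=0$, then the quiver of $\End_H(N)$ has no oriented
cycles. In particular, two non-isomorphic indecomposable summands of $N$ cannot have non-zero
maps in both directions.
\end{thm}

\subsection{Approximations}

For an object $R$, let $\add R$ consist of the summands of finite direct sums of copies of $R$.
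A map $f \colon E \to Y$ with $E$ in $\add R$ is a {\em right $\add R$-approximation} if all maps
from $R$ to $Y$ factor through it. It is {\em minimal} if it vanishes on no non-zero summand of $E$.
Left approximations are dual. We write $\Hom(X,Y)/(R)$ for the space of maps modulo those
factoring through an object of $\add R$.

\subsection{Cluster categories and cluster-tilted algebras}

The {\em cluster category} $\C$ has the same objects as $\D$, and
$\Hom_{\C}(X,Y)=\amalg_p \Hom_{\D}(X,F^pY)$. It is triangulated, and the canonical functor
$\D \to \C$ is exact \cite{k}. By \cite[Section~1]{bmrrt}, it is a $\Hom$-finite Krull--Schmidt
category, its indecomposable objects correspond to the $F$-orbits of indecomposable objects of $\D$,
and the number
$$e(X,Y)=\dim \Ext^1_{\C}(X,Y)$$
is symmetric in $X$ and $Y$.

A {\em tilting object} is a sum $T=T_1 \amalg \cdots \amalg T_n$ of $n$ pairwise non-isomorphic
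indecomposable objects with $e(T,T)=0$, and $\G=\End_{\C}(T)^{\op}$ is the associated
{\em cluster-tilted algebra}. The object $T/T_j$ obtained by omitting $T_j$ is an
{\em almost complete tilting object}, with {\em complement} $T_j$. The exchange theorem is the
following \cite[Sections~5 and~6; for the last assertion, Prop.~6.14]{bmrrt}.

\begin{thm}\label{exchange}
An almost complete tilting object $\bar{T}$ has precisely two complements $M$ and $M^{\ast}$.
They are linked by non-split triangles
$$M^{\ast} \to B \to M \to \qquad \text{and} \qquad M \to B' \to M^{\ast} \to,$$
in each of which the first map is a minimal left, and the second a minimal right,
$\add \bar{T}$-approximation. Moreover, $e(M,M^{\ast})=1$.
\end{thm}

For $\bar{T}=T/T_j$ and $M=T_j$ we write these {\em exchange triangles} as
$$T_j^{\ast} \to B_j \to T_j \to \qquad \text{and} \qquad T_j \to B'_j \to T_j^{\ast} \to.$$
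Note that
\begin{equation}\label{delta}
e(T_i^{\ast},T_i)=1 \qquad \text{and} \qquad e(T_i^{\ast},T_l)=0 \text{ for } l \neq i.
\end{equation}

The quiver $Q_{\G}$ of $\G$ has $a_{ij}=\dim \rad(T_i,T_j)/\rad^2(T_i,T_j)$ arrows from $i$ to $j$,
where the radical and its square are taken in $\add T$. We put $x_{ij}=a_{ij}-a_{ji}$ and
$X_{\G}=(x_{ij})$. If $Q_{\G}$ has no loops or 2-cycles, it is recovered from $X_{\G}$ by
$a_{ij}=\max(x_{ij},0)$.

\subsection{Matrix mutation}

The {\em mutation} at $k$ of a skew-symmetric integer matrix $X=(x_{ij})$ is the matrix
$\mu_k(X)=(x'_{ij})$ with entries
\begin{equation}\label{fz}
x'_{ij} = \begin{cases}
-x_{ij} & \text{if $k \in \{i,j\}$,} \\
x_{ij} + \frac{1}{2}\bigl(\abs{x_{ik}}x_{kj} + x_{ik}\abs{x_{kj}}\bigr) & \text{otherwise.}
\end{cases}
\end{equation}
Since $\mu_k(-X)=-\mu_k(X)$, the convention for the direction of the arrows of $Q_{\G}$ does not matter.

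\subsection{Main result}\label{main}

Fix a tilting object $T$ and a vertex $k$. Put $M=T_k$ and $\bar{T}=T/T_k$, and let $M^{\ast}$, $B$
and $B'$ be as in Theorem \ref{exchange}. Let $T'=\bar{T} \amalg M^{\ast}$, with $M^{\ast}$ placed at
the vertex $k$, and let $\G$ and $\G'$ be the cluster-tilted algebras of $T$ and $T'$. From now on
$a'_{ij}$ and $x'_{ij}$ denote the numbers attached to $T'$. We shall prove the following theorem of
\cite{bmr}.

\begin{thm}\label{mainthm}
The quivers $Q_{\G}$ and $Q_{\G'}$ have no loops and no cycles of length two, and
$X_{\G'}=\mu_k(X_{\G})$.
\end{thm}

\section{Quivers of cluster-tilted algebras}

In this section we prove the first assertion of Theorem \ref{mainthm}. We begin with the standard
description of the arrows in terms of exchange triangles.

\begin{lem}\label{arrows}
The quiver $Q_{\G}$ has no loops, and we have $B_j \simeq \amalg_l T_l^{a_{lj}}$ and
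$B'_j \simeq \amalg_l T_l^{a_{jl}}$.
\end{lem}

\begin{proof}
The sequence $\Hom_{\C}(T_j,B_j) \to \End_{\C}(T_j) \to \Ext^1_{\C}(T_j,T_j^{\ast}) \to 0$ is exact,
and $e(T_j,T_j^{\ast})=1$. So every radical endomorphism of $T_j$ factors through $\add(T/T_j)$.
Hence $a_{jj}=0$, and the approximations $B_j \to T_j$ and $T_j \to B'_j$ are minimal right and left
almost split maps in $\add T$, respectively. This gives the multiplicities.
\end{proof}

The next lemma is the only place where we use Theorem \ref{hr}.

\begin{lem}\label{positive}
Let $X$ and $Y$ be non-isomorphic indecomposable objects of $\D$ with $e(X \amalg Y,X \amalg Y)=0$.
If there are non-zero maps $X \to Y$ and $Y \to F^dX$ in $\D$, then $d \geq 1$.
\end{lem}

\begin{proof}
We have $\deg X \leq \deg Y \leq \deg F^dX$. If $d \leq 0$, this forces $d=0$ and $\deg X=\deg Y$.
After a shift, $X \amalg Y$ is then a module without self-extensions, contradicting Theorem \ref{hr}.
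\end{proof}

\begin{prop}\label{twocycles}
The quiver of a cluster-tilted algebra has no cycles of length two.
\end{prop}

\begin{proof}
Since $T$ and $k$ are arbitrary, it suffices by Lemma \ref{arrows} to show that $B$ and $B'$ have no
common indecomposable summand. As $e(M,M^{\ast}) \neq 0$, we can choose $M^{\ast}$ in its $F$-orbit so
that $\Hom_{\D}(M,M^{\ast}[1]) \neq 0$. By the AR-formula,
$\Hom_{\D}(FM^{\ast},M[1]) \simeq \Hom_{\D}(M^{\ast},\tau M)$ is non-zero too. So there are non-split
triangles
$$M^{\ast} \to E \to M \to \qquad \text{and} \qquad M \to E' \to FM^{\ast} \to$$
in $\D$. Their images in $\C$ are non-split, and are therefore isomorphic to the exchange triangles,
because $e(M,M^{\ast})=1$.

A common summand of $B$ and $B'$ would give an indecomposable summand $X$ of $E$ and an integer $d$
such that $F^dX$ is a summand of $E'$. By minimality of the approximations, the four components
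$$M^{\ast} \to X \to M \to F^dX \to FM^{\ast}$$
are all non-zero. Lemma \ref{positive}, applied to $X \to M \to F^dX$, gives $d \geq 1$. Applying
$F^{-d}$ to the last map and $F^{1-d}$ to the first, we obtain non-zero maps
$X \to F^{1-d}M^{\ast} \to F^{1-d}X$. Now the lemma gives $1-d \geq 1$, a contradiction.
\end{proof}

\section{The dimensions of extension spaces}

In this section we prove the two lemmas behind the mutation formula. From here on, all maps are
in $\C$, and we write
$$h_R(X,Y)=\dim \Hom(X,Y)/(R).$$
The first lemma holds for any tilting object $T$, and will be used for $T'$ as well.

\begin{lem}\label{count}
Let $R=T/T_j$, and let $Z$ be an object with $e(Z,T_j)=0$. Then
\begin{itemize}
\item[(a)] $e(Z,T_j^{\ast}) = h_R(Z,T_j)+\sum_l a_{lj}\, e(Z,T_l)$,
\item[(b)] $\sum_l x_{lj}\, e(Z,T_l) = h_R(T_j,Z)-h_R(Z,T_j)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $e(Z,T_j)=0$, the exchange triangles give exact sequences
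\begin{gather*}
\Hom(Z,B_j) \to \Hom(Z,T_j) \to \Ext^1(Z,T_j^{\ast}) \to \Ext^1(Z,B_j) \to 0, \\
\Hom(B'_j,Z) \to \Hom(T_j,Z) \to \Ext^1(T_j^{\ast},Z) \to \Ext^1(B'_j,Z) \to 0.
\end{gather*}
By the approximation property, the image of the first map in each row consists of the maps factoring
through $\add R$. With Lemma \ref{arrows}, the first row gives (a). As $e$ is symmetric, the second
gives $e(Z,T_j^{\ast}) = h_R(T_j,Z)+\sum_l a_{jl}\, e(Z,T_l)$. Subtracting, we obtain (b).
\end{proof}

The second lemma allows us to replace both $M$ and $M^{\ast}$ by $B$.

\begin{lem}\label{through}
Assume that $h_{\bar{T}}(X,M)=0$ and $e(M,Y)=0$. Then any map $X \to Y$ which factors through
$\add(M \amalg M^{\ast})$ also factors through $\add B$.
\end{lem}

\begin{proof}
Every map $X \to M$ factors through $\add \bar{T}$, and so through the approximation $B \to M$. Every
map $M^{\ast} \to Y$ factors through $M^{\ast} \to B$, since
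$\Hom(B,Y) \to \Hom(M^{\ast},Y) \to \Ext^1(M,Y)=0$ is exact.
\end{proof}

Note that any summand of $\bar{T}$ satisfies the condition on $X$ and the condition on $Y$.

\section{Mutation}

In this section we complete the proof of the main result, keeping the notation of Section \ref{main}.

\begin{proof}[Proof of Theorem \ref{mainthm}]
There are no loops or 2-cycles, by Lemma \ref{arrows} and Proposition \ref{twocycles}. The exchange
triangles of $T'$ at $k$ are those of $T$ in the opposite order. So Lemma \ref{arrows} gives
$a'_{ik}=a_{ki}$ and $a'_{ki}=a_{ik}$, which proves \eqref{fz} in row and column $k$. On the diagonal
both sides of \eqref{fz} vanish.

Let $i,j,k$ be distinct. Interchanging $T$ and $T'$ changes the signs of $x_{ik}$ and $x_{kj}$, and
turns \eqref{fz} into an equivalent equation. We may therefore assume that $x_{kj} \geq 0$, that is,
$a_{jk}=0$. Then $B$ lies in $\add U$, where $U=\bar{T}/T_j$, and \eqref{fz} reads
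$$x'_{ij}=x_{ij}+a_{ik}a_{kj}.$$

\medskip
\noindent
Case I: $a_{ik}=0$. Neither $T_i$ nor $T_j$ is a summand of $B$. By Lemma \ref{through}, a map between
$T_i$ and $T_j$ which factors through $M$ or $M^{\ast}$ thus already lies in the square of the radical
of $\add \bar{T}$. Hence $\rad^2(T_i,T_j)$ and $\rad^2(T_j,T_i)$ are the same in $\add T$,
$\add \bar{T}$ and $\add T'$, and $x'_{ij}=x_{ij}$.

\medskip
\noindent
Case II: $a_{ik}>0$. Let $Z=T_i^{\ast}$, the second complement of $T/T_i$. We have $a_{ki}=0$, so $B_i$
lies in $\add \bar{T}$. Every map $Z \to M$ factors through the left $\add(T/T_i)$-approximation
$Z \to B_i$, and hence $h_{\bar{T}}(Z,M)=0$. By \eqref{delta} we also have $e(Z,M)=0=e(Z,T_j)$.
Lemma \ref{count}(a) at the vertex $k$, together with \eqref{delta}, now gives
$$e(Z,M^{\ast})=a_{ik}.$$
So we know $e(Z,\ )$ on all summands of $T$ and of $T'$. Lemma \ref{count}(b) at the vertex $j$,
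applied to $T$ and to $T'$, becomes
\begin{align*}
x_{ij} &= h_{U \amalg M}(T_j,Z)-h_{U \amalg M}(Z,T_j), \\
x'_{ij}+a_{ik}x'_{kj} &= h_{U \amalg M^{\ast}}(T_j,Z)-h_{U \amalg M^{\ast}}(Z,T_j).
\end{align*}
Both $Z$ and $T_j$ satisfy both conditions of Lemma \ref{through}, and $B$ lies in $\add U$. Hence both
right hand sides are equal to $h_U(T_j,Z)-h_U(Z,T_j)$. Since $x'_{kj}=-a_{kj}$, we conclude that
$x'_{ij}=x_{ij}+a_{ik}a_{kj}$.
\end{proof}

Sections 3 and 4 depend on $\C$ only through the symmetry of $e$, the exchange triangles, and the
absence of loops and 2-cycles. (The exact sequence in Lemma \ref{arrows} shows that having no loop at
$j$ is equivalent to $e(T_j,T_j^{\ast})=1$.) Exchange triangles exist for cluster-tilting objects in any
$\Hom$-finite Krull--Schmidt 2-Calabi--Yau triangulated category \cite{iy}. So the same proof gives the
mutation rule of \cite{birs} for such objects, when their quivers have no loops or 2-cycles.

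\section{Connections to cluster algebras}

We end by recalling how the theorem gives the interpretation of cluster mutation found in \cite{bmr}.
A {\em seed} $(\underline{y},X)$ consists of a free generating set $y_1,\dots,y_n$ of a field of
rational functions over $\mathbb{Q}$, and a skew-symmetric integer matrix $X=(x_{ij})$. Its mutation
at $k$ replaces $X$ by $\mu_k(X)$, and $y_k$ by the element $y_k^{\ast}$ defined by
$$y_ky_k^{\ast}=\prod_l y_l^{\max(x_{lk},0)}+\prod_l y_l^{\max(x_{kl},0)}.$$
For an acyclic cluster algebra we can choose $H$ so that the matrix of an initial seed is the matrix
of the tilting object $H$.

\begin{cor}
Suppose that the seed $(\underline{y},X)$ and the tilting object $T$ are obtained from this initial
seed and from $H$ by mutating, respectively exchanging, along the same sequence of vertices. Then
$X=X_{\G}$, where $\G=\End_{\C}(T)^{\op}$. For each $k$, the exponents in the two monomials of
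$y_ky_k^{\ast}$ are the multiplicities of the $T_l$ in $B_k$ and in $B'_k$.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{mainthm} by induction on the length of the sequence.
Since there are no loops or 2-cycles, $\max(x_{lk},0)=a_{lk}$ and $\max(x_{kl},0)=a_{kl}$, so the second
claim follows from Lemma \ref{arrows}.
\end{proof}

\end{document}
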